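\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Pfaffians and Clifford indices]{Pfaffians and the rank 2 Clifford index of exceptional curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead showed that Mercat's conjecture fails in rank $2$ on every curve of
Clifford dimension $r\ge4$ and genus $4r-2$. We give a short proof which is uniform in $r$.
The required stable bundle is the image of a skew-symmetric $4\times4$ matrix whose
determinant vanishes on the curve but is non-zero as a polynomial.
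\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $C$ be a smooth projective curve of genus $g\ge4$. To a vector bundle $E$ on $C$ of
rank $r_E$, degree $d_E$ and slope $\mu(E)$ one attaches the number
$$
\gamma(E):=\mu(E)-2\frac{h^0(E)}{r_E}+2.
$$
Following Lange and Newstead \cite{cl}, put
$$
\gamma_n':=\min\left\{\gamma(E)\;\left|
\begin{array}{c}E\ \mbox{semistable},\ r_E=n,\\
h^0(E)\ge2n,\ \mu(E)\le g-1\end{array}\right.\right\}.
$$
The bundles over which the minimum is taken {\em contribute} to $\gamma_n'$, and those
which attain it {\em compute} $\gamma_n'$. For $n=1$ one recovers the classical Clifford
index, denoted by $\gamma_1$. The {\em Clifford dimension} of $C$ is the least value of
$h^0(L)-1$ among the line bundles $L$ computing $\gamma_1$. When it is at least $3$, the
curve is called {\em exceptional}. Eisenbud, Lange, Martens and Schreyer \cite{elms}
constructed curves of every Clifford dimension $r\ge3$ with $g=4r-2$, and conjectured that
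no other genus occurs.

In rank $2$, Mercat's conjecture \cite{mer} predicts that $\gamma_2'=\gamma_1$. The first
counterexamples were found by Farkas and Ortega \cite{fo}. The purpose of this note is to
give a simpler proof of the following result of Lange and Newstead \cite[Theorem 1.1]{ln}.

\begin{theorem}\label{main}
Suppose that $C$ has Clifford dimension $r\ge4$ and that $g=4r-2$. Then $C$ carries a
stable bundle $E$ of rank $2$ with $d_E\le4r-3$ and $h^0(E)\ge4$, and
$$
\gamma_2'\le\gamma(E)<\gamma_1.
$$
\end{theorem}

The proof in \cite{ln} has two cases. For $r=4$ it uses a K3 surface containing $C$,
supplied by \cite{elms}, and a result of Grzegorczyk, Mercat and Newstead \cite{gmn}. For
$r\ge5$ a dimension count gives a quadric of rank $\le5$ containing $C\subset\PP^r$. One then
excludes the ranks $\le4$, projects the curve if it meets the vertex, and finds a linear
space of codimension $3$ which lies on the quadric and avoids the curve. This yields a net
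without base points. The bundle $E$ is dual to the kernel of the evaluation map of the net,
and its sections are counted by means of a multiplication map.

We keep the dimension count and omit all these subsequent steps. We write the quadric as the
Pfaffian of a $4\times4$ matrix and take $E$ to be the image of that matrix. The fact that
the Pfaffian is not the zero polynomial shows both that $h^0(E)\ge4$ and that every quotient
line bundle of $E$ has $h^0\ge2$. Stability follows from the latter property, as in
\cite{gmn} and \cite{ln}.

The link between quadrics of rank $\le6$ and bundles with four sections is well known.
Brivio and Verra \cite{bv} obtain it from the Klein quadric (see also
\cite[Section 5.2]{pp}). Closest to our argument is the work of Aprodu and Nagel, who
construct bundles of rank $2$ from Koszul classes \cite[Theorem 3.4]{an} by way of
skew-symmetric matrices of linear forms, a device which goes back to Koh and Stillman
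\cite{ks}. They also discuss the exceptional curve of degree $13$ in $\PP^4$. Thus we claim
no novelty for the bundle or for the matrix. The simplification lies in working directly
with the image sheaf and reading off its properties from the determinant.

Section \ref{prelim} contains the numerical preliminaries, and the theorem is proved in
Section \ref{exc}. Besides Riemann--Roch and Clifford's theorem, the only result on curves
which we quote is a degree bound from \cite{elms}, which is also quoted in \cite{ln}.
For completeness, a proof of this bound is included in Section \ref{degree}.

Throughout, $C$ is irreducible and the ground field $k$ is algebraically closed of
characteristic $0$. We write $K$ for the canonical bundle.

\section{Preliminaries}\label{prelim}

Let $r$ be the Clifford dimension of $C$, and fix a line bundle $H$ computing $\gamma_1$
with $h^0(H)=r+1$. Then
\begin{equation}\label{eqH}
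\gamma_1=d_H-2r,\qquad d_H\le g-1,\qquad h^0(H^2)\le d_H+1.
\end{equation}
The last inequality is Clifford's theorem if $H^2$ is special, and follows from
Riemann--Roch and $d_H\le g-1$ otherwise. The degree bound mentioned above is the following.

\begin{lem}[{\cite[Corollary 3.5]{elms}}]\label{lemdeg}
If $r\ge3$, then $d_H\ge4r-3$.
\end{lem}

For a line bundle $L$, we denote by $I_2(L)$ the kernel of the multiplication map
$S^2H^0(L)\ra H^0(L^2)$. Since a sum of two squares factorises over $k$, an element of
$S^2H^0(L)$ of rank $\le2j$ can be written as $x_1y_1+\dots+x_jy_j$, where the sections
$x_i,y_i\in H^0(L)$ need not be independent.

\begin{lem}\label{lemcount}
If $1\le m\le h^0(L)$ and $h^0(L^2)<m\,h^0(L)-\binom m2$, then $I_2(L)$ contains a non-zero
element of rank $\le m$.
\end{lem}

\begin{proof}
Put $n=h^0(L)$. To give an element of $S^2H^0(L)$ of rank $m$ is to give an $m$-dimensional
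subspace $W\subset H^0(L)$ and a non-degenerate element of $S^2W$. So the closed cone of
elements of rank $\le m$ has dimension at least $m(n-m)+\binom{m+1}2=mn-\binom m2$. This
exceeds the codimension of the linear subspace $I_2(L)$, so the two meet outside the origin.
\end{proof}

\section{Exceptional curves}\label{exc}

We begin with the construction of the bundle, which is valid on any curve.

\begin{prop}\label{proppf}
Let $L$ be a line bundle such that $I_2(L)$ contains a non-zero element $q$ of rank $\le6$.
Then there is a bundle $E$ of rank $2$ such that
\begin{itemize}
\item[(i)] $d_E\le d_L$;
\item[(ii)] $h^0(E)\ge4$;
\item[(iii)] $h^0(N)\ge2$ for every quotient line bundle $N$ of $E$.
\end{itemize}
\end{prop}

\begin{proof}
Write $q=x_1y_1+x_2y_2+x_3y_3$. The skew-symmetric matrix
$$
A=(a_{ij}):=\begin{pmatrix}
0&x_1&x_2&x_3\\
-x_1&0&y_3&-y_2\\
-x_2&-y_3&0&y_1\\
-x_3&y_2&-y_1&0
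\end{pmatrix}
$$
has Pfaffian $q$. Hence, in the polynomial ring $S^\bullet H^0(L)$,
\begin{equation}\label{eqdet}
\det A=q^2\ne0.
\end{equation}
Define
$$
E:=\operatorname{im}\bigl(A:\cO_C^{\oplus4}\ra L^{\oplus4}\bigr).
$$
This sheaf is torsion-free, hence a vector bundle, and the columns $s_1,\dots,s_4$ of $A$
are sections of it. At the generic point of $C$ the matrix $A$ is non-zero, and it is
singular because $q\in I_2(L)$. A skew-symmetric matrix has even rank, so $r_E=2$.

(i) The alternating $L$-valued form $(u,v)\mapsto u^tAv$ on $\cO_C^{\oplus4}$ vanishes when
either argument lies in $\ker A$. It therefore descends to a homomorphism
$\bigwedge^2E\ra L$, which sends $s_i\wedge s_j$ to $a_{ij}$ and so is non-zero.

(ii) By \eqref{eqdet}, the columns $s_1,\dots,s_4$ are linearly independent over $k$.

(iii) Suppose that $N=E/M$ has $h^0(N)\le1$. Then the span of the $s_i$ has a basis whose
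first three members are sections of the line bundle $M$. The exterior product of any two of
these is zero. So, if $P\in GL_4(k)$ is the change of basis, the upper left $3\times3$ block
of $P^tAP$ is zero. This forces $\det(P^tAP)=0$ in $S^\bullet H^0(L)$, contradicting
\eqref{eqdet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $g=4r-2$, Lemma \ref{lemdeg} and \eqref{eqH} give $d_H=4r-3$ and $\gamma_1=2r-3$.
Since $r\ge4$, we have $h^0(H)\ge5$ and
$$
h^0(H^2)\le4r-2<5r-5=5h^0(H)-10.
$$
By Lemma \ref{lemcount} with $m=5$, Proposition \ref{proppf} applies to $L=H$. The resulting
bundle $E$ has $d_E\le4r-3$ and $h^0(E)\ge4$. In particular
$$
\mu(E)\le g-1\quad\mbox{and}\quad\mu(E)-2\le2r-\tfrac72<\gamma_1.
$$
A quotient line bundle $N$ of $E$ with $d_N\le\mu(E)$ would contribute to $\gamma_1$ by
(iii), while $\gamma(N)\le\mu(E)-2<\gamma_1$. This is impossible, so $E$ is stable. Hence
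$E$ contributes to $\gamma_2'$, and $\gamma_2'\le\gamma(E)\le\mu(E)-2<\gamma_1$.
\end{proof}

\begin{rem}
The proof of (i) shows that $\det E\simeq L(-B)$, where $B$ is the divisor of common zeros
of the entries of $A$. Such common zeros can only lower the degree of $E$. This is why no
separate argument is needed when the curve meets the vertex of the quadric.
\end{rem}

\section{The degree bound}\label{degree}

As in \cite{elms}, the point of Lemma \ref{lemdeg} is that $I_2(H)$ contains no non-zero
element of rank $\le4$. No assumption on the genus is needed here.

\begin{proof}[Proof of Lemma \ref{lemdeg}]
Suppose that $d_H\le4r-4$. By \eqref{eqH} we have $h^0(H^2)<4r-2=4h^0(H)-6$, so Lemma
\ref{lemcount} gives a non-zero element $x_1y_1-x_2y_2$ of $I_2(H)$. It is not a product of
linear forms, since $C$ is irreducible. Hence all four sections are non-zero, and $x_2$ is
proportional to neither $x_1$ nor $y_1$. Let $D>0$ be the divisor of poles of the
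non-constant function $f=x_1/x_2=y_2/y_1$, and put
$$
M:=H(-D),\qquad N:=K\otimes H^*(-D).
$$
Both $x_2$ and $y_1$ vanish on $D$, so $M$ contributes to $\gamma_1$. If $M$ computed
$\gamma_1$, then $d_M<d_H$ would give $h^0(M)<h^0(H)$, contrary to the definition of $r$.
Thus $\gamma(M)>\gamma_1$.

The sections $1$ and $f$ generate $\cO_C(D)$, so there is an exact sequence
$$
0\ra M\ra H\oplus H\ra H(D)\ra0.
$$
It gives $\gamma(M)+\gamma(H(D))\le2\gamma_1$. Using Riemann--Roch, we deduce that
\begin{equation}\label{eqN}
\gamma(N)=\gamma(H(D))<\gamma_1.
\end{equation}
If $h^0(N)\ge2$, then one of $N$ and $H(D)$ contributes to $\gamma_1$, contradicting
\eqref{eqN}. If $h^0(N)\le1$, then, because $d_H\le g-1$,
$$
\gamma(N)\ge d_N\ge d_M>\gamma(M)>\gamma_1,
$$
which again contradicts \eqref{eqN}.
\end{proof}

\end{document}
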